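\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\la}{\lambda}
\newcommand{\OK}{{\mathcal{O}_K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\newenvironment{Proof}{\par\noindent{\sc Proof:}}%
  {\hspace*{\fill}\nobreak$\Box$\par\medskip}
\newenvironment{ProofOf}[1]{\par\noindent{\sc Proof of #1:}}%
  {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
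\newtheorem{Remark}[Proposition]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\baselinestretch}{1.1}

\begin{document}

\title[Genus one curves of degree 5]%
{On genus one curves of degree 5 with arbitrary discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Fisher and Sadek proved that an equivalence between integral
  Pfaffian models with square-free discriminant is integral up to
  scalars. We remove the hypothesis on the discriminant. For every
  $N$, and for each of the two matrices making up an equivalence, we
  determine exactly which Smith normal forms occur between integral
  models whose discriminants have valuation at most $N$. The models
  need not be minimal or soluble, and the residue field is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

The elements of the $5$-Selmer group of an elliptic curve are
represented by genus one curves of degree $5$ in $\PP^4$. Such a curve
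is cut out by the $4\times4$ Pfaffians of an alternating $5\times5$
matrix $\Phi$ whose entries are linear forms in $x_1,\ldots,x_5$. As in
\cite{FS} we call $\Phi$ a {\em Pfaffian model}, and denote by $X_5(R)$
the set of models with coefficients in a ring $R$. A pair $g=[A,B]$ in
$\GL_5\times\GL_5$ acts by replacing $\Phi$ with $A\Phi A^T$ and
substituting $\sum_iB_{ij}x_i$ for $x_j$. We put
$\det g=(\det A)^2\det B$. The discriminant $\Delta$, scaled as in
\cite{g1inv}, is a polynomial over $\Z$ in the $50$ coefficients of
$\Phi$. It satisfies $\Delta(g\Phi)=(\det g)^{12}\Delta(\Phi)$, and
$\Phi$ is {\em non-singular} if $\Delta(\Phi)\ne0$.

Let $K$ be any field with a normalised discrete valuation $v$. Let
$\OK$ be its valuation ring and $\pi$ a uniformiser. Suppose that
$\Phi,\Phi'\in X_5(\OK)$ and $\Phi'=[A,B]\Phi$ with $A,B\in\GL_5(K)$.
Fisher and Sadek \cite[Theorem~1.1]{FS} showed that if both
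discriminants have valuation at most $1$, then $A$ and $B$ belong to
$K^\times\GL_5(\OK)$. This is an ingredient in the computation by
Bhargava and Shankar \cite{BS5} of the average size of the $5$-Selmer
group. We find what the conclusion becomes when $1$ is replaced by an
arbitrary integer $N$.

The {\em exponents} of $M\in\GL_5(K)$ are the integers
$t_1\le\ldots\le t_5$ for which $M$ has Smith normal form
$\Diag(\pi^{t_1},\ldots,\pi^{t_5})$. We define
\begin{align*}
\alpha(M)&=\min_u\ \frac12\sum_{i\in\Z/5\Z}
   |u_{i-1}+u_{i+1}-u_{i-2}-u_{i+2}|,\\
\beta(M)&=\min_u\ \frac12\sum_{i\in\Z/5\Z}|u_{i-1}-2u_i+u_{i+1}|,
\end{align*}
where $u$ runs over all rearrangements of the exponents. These integers
are unchanged if we scale or invert $M$. Our main theorem is as
follows.

\begin{Theorem}
\label{thm1}
Let $N\ge0$ be an integer and $M\in\GL_5(K)$. Consider all relations
$\Phi'=[A,B]\Phi$ in which $A,B\in\GL_5(K)$ and the models
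$\Phi,\Phi'\in X_5(\OK)$ satisfy $v(\Delta(\Phi))\le N$ and
$v(\Delta(\Phi'))\le N$.
\begin{enumerate}
\item There is such a relation with $A\in K^\times M$ if and only if
  $\alpha(M)\le N$.
\item There is such a relation with $B\in K^\times M$ if and only if
  $\beta(M)\le N$.
\end{enumerate}
\end{Theorem}

In terms of the {\em gaps} $h_i=t_{i+1}-t_i$ we shall see that
\begin{align}
\label{alpha}
\alpha(M)&=h_2+h_3+\max(h_1,h_3)+\max(h_1,h_4)+\max(h_2,h_4),\\
\label{beta}
\beta(M)&=\max(h_1+h_2,\,h_3+h_4)\\
&\qquad+\max(h_1,\,h_4,\,h_2+h_3,\,h_1+h_4-h_2-h_3).\notag
\end{align}
Both are at least $2$ unless all the gaps vanish, so the case $N=1$ is
the theorem of Fisher and Sadek. For general $N$ we get
$t_5-t_1\le4N/5$ for $A$ and $t_5-t_1\le6N/5$ for $B$; see
Corollary~\ref{cor:spread}. When the two discriminants have different
valuations we can say more.

\begin{Theorem}
\label{thm2}
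Let $\Phi,\Phi'\in X_5(\OK)$ be non-singular, with discriminants of
valuations $d$ and $d'$. If $\Phi'=[A,B]\Phi$ with $A,B\in\GL_5(K)$
then
\[ \max(\alpha(A),\beta(B))\le\min(d,d')+\tfrac5{12}|d-d'|. \]
For all integers $d,d'\ge0$ with $d\equiv d'\pmod{12}$ and
$\min(d,d')\ne1$, there is an example where $\alpha(A)$ and $\beta(B)$
both attain this bound.
\end{Theorem}

Applying this at every prime gives a global statement.

\begin{Theorem}
\label{thm:glob}
Let $\Phi,\Phi'\in X_5(\Z)$ have non-zero discriminants $\Delta$ and
$\Delta'$, and suppose $\Phi'=[A,B]\Phi$ with $A,B\in\GL_5(\Q)$. Let
$A_0$ and $B_0$ be scalar multiples of $A$ and $B$ whose entries are
coprime integers. Then $\det A_0$ divides $\Delta\Delta'$ and
$(\det B_0)^2$ divides $(\Delta\Delta')^3$.
\end{Theorem}

The first proof in \cite{FS} compares a minimal Pfaffian model with the
minimal regular model of its Jacobian. Sadek \cite{counting} had used
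such a comparison to count minimal models of degrees $2$, $3$ and $4$.
A non-minimal model need not even define a flat $\OK$-scheme, so we
start instead from the reduction to diagonal transformations in
\cite[Section~8]{FS} and \cite[Section~5]{minred5}. The idea that
finitely many diagonal transformations should suffice is familiar from
the minimisation algorithms of Fisher \cite{minred5} and of Elsenhans
and Stoll \cite{ES}. Here the finite list comes from a concavity
property of the Newton polytope of $\Delta$, in the spirit of
\cite{GKZ}, and it is short enough to treat by hand.

In Section~\ref{sec:det} we write $\Delta$ as a determinant, and in
Section~\ref{sec:wts} we use this to estimate its monomials. The finite
list is found in Section~\ref{sec:ext} and checked in
Section~\ref{sec:ineq}. The examples in Section~\ref{sec:sharp} then
complete the proofs of the three theorems. In Section~\ref{sec:34} we
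treat degrees $3$ and $4$ by the same method.

\section{The discriminant as a determinant}
\label{sec:det}

In this section the ground field is $\C$. Reading subscripts mod $5$,
the {\em Hesse model} $U(a,b)$ is the Pfaffian model with entries
$\Phi_{i+1,i-1}=ax_i$ and $\Phi_{i+2,i-2}=bx_i$. We put
$D=ab(a^{10}-11a^5b^5-b^{10})$. The following results are due to
Fisher.

\begin{Theorem}
\label{thm:inv}
\begin{enumerate}
\item The ring of $\SL_5\times\SL_5$-invariant polynomials on $X_5$ is
  generated by forms $c_4$ and $c_6$ of degrees $20$ and $30$, with
  $c_4^3-c_6^2=1728\Delta$. If $\Delta(\Phi)\ne0$ then the five
  Pfaffians of $\Phi$ are linearly independent, and define a smooth
  genus one curve spanning $\PP^4$.
\item We have $\Delta(U(a,b))=D^5$ and $c_4(U(0,1))=1$.
\item There is a homogeneous polynomial map $H:X_5\to X_5$ of degree
  $11$, the Hessian, such that $H(g\Phi)=(\det g)^2gH(\Phi)$ for all
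  $g\in\GL_5\times\GL_5$, and
  $H(U(a,b))=U(-\partial D/\partial b,\partial D/\partial a)$.
\end{enumerate}
\end{Theorem}
\begin{Proof}
  See \cite[Theorem~4.4 and Section~5]{g1inv} for (i), and
  \cite[Sections~2--4 and~6]{hess} for (ii) and (iii). Our co-ordinates
  on the Hesse family are those of \cite[Section~4]{invenqI}.
\end{Proof}

Let $\xi_1,\ldots,\xi_{48}$ be a basis for
$\mathfrak{sl}_5\times\mathfrak{sl}_5$ consisting of the $40$
off-diagonal elementary matrices and $8$ diagonal matrices. This Lie
algebra acts on the $50$-dimensional space $X_5$. The next identity is
of the kind that appears in Saito's criterion for a free divisor
\cite{Saito}.

\begin{Lemma}
\label{lem:det}
The polynomial
$F(\Phi)=\det(\xi_1\Phi,\ldots,\xi_{48}\Phi,\Phi,H(\Phi))$ is a
non-zero constant multiple of $\Delta(\Phi)$.
\end{Lemma}
\begin{Proof}
  The group $G=\SL_5\times\SL_5$ acts with determinant $1$ on $X_5$ and
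  on its own Lie algebra. So $F$ is $G$-invariant. It has degree
  $48+1+11=60$, and is therefore a linear combination of $c_4^3$ and
  $\Delta$. If $r\in\Z^5$ has sum zero and $s_i=r_{i-2}+r_{i+2}$, then
  the one-parameter subgroup $[\Diag(z^{-r_i}),\Diag(z^{s_i})]$ of $G$
  fixes $U(0,1)$. Hence $F(U(0,1))=0$. By Theorem~\ref{thm:inv}(ii) it
  follows that $F$ is a multiple of $\Delta$.

  To see that $F\ne0$, take $\Phi=U(a,b)$ with $(a,b)$ general. If
  $[A,B]\in G$ fixes $\Phi$ then $B$ preserves a smooth genus one curve
  spanning $\PP^4$, and so lies in a finite set. Moreover $B$
  determines $A$, since the vector of Pfaffians has linearly
  independent entries and satisfies $\Pf(A\Phi A^T)=\Pf(\Phi)\adj A$.
  So $\Phi$ has finite stabiliser and the vectors $\xi_\nu\Phi$ are
  linearly independent. They are killed by the differentials $dc_4$ and
  $dc_6$ at $\Phi$.

  By Theorem~\ref{thm:inv}(iii) and Euler's identity, $\Phi$ and
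  $H(\Phi)$ span the plane of Hesse models. By
  Theorem~\ref{thm:inv}(ii) the function $c_6^2/c_4^3$ is not constant
  on this plane. The restrictions of the forms $c_4$ and $c_6$ are thus
  algebraically independent, and have independent differentials at a
  general point. Therefore no non-zero vector in the plane lies in the
  span of the $\xi_\nu\Phi$, and $F(\Phi)\ne0$.
\end{Proof}

\section{Weights and monomials}
\label{sec:wts}

In this section we replace the valuation of the discriminant by a
piecewise linear function that does not depend on $K$.

A {\em weight} is a pair $\la=(r,s)\in\R^5\times\R^5$. For $i<j$ and
any $k$ we put
\[ w_{ijk}(\la)=r_i+r_j-s_k,\qquad\quad
   \delta(\la)=\sum s_k-2\sum r_i. \]
Let $\phi_{ijk}$ be the coefficient of $x_k$ in $\Phi_{ij}$. If $\la$
has integer entries then
\[ g_\la=[\Diag(\pi^{-r_1},\ldots,\pi^{-r_5}),
          \Diag(\pi^{s_1},\ldots,\pi^{s_5})] \]
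multiplies $\phi_{ijk}$ by $\pi^{-w_{ijk}}$, and
$v(\det g_\la)=\delta(\la)$. We write $x^+=\max(x,0)$.

\begin{Definition}
  Let $\mathcal M$ be the set of all $m=(m_{ijk})$ such that the
  monomial $\prod\phi_{ijk}^{m_{ijk}}$ has non-zero coefficient in the
  integer polynomial $\Delta$. We put
  \[ f(\la)=\min_{m\in\mathcal M}\ \sum m_{ijk}\,w_{ijk}(\la)^+. \]
\end{Definition}

\begin{Lemma}
\label{lem:f}
Let $\la$ be a weight with integer entries.
\begin{enumerate}
\item If $\Phi$ and $g_\la\Phi$ belong to $X_5(\OK)$ then
  $v(\Delta(\Phi))\ge f(\la)$.
\item We have $f(\la)\ge\max(0,-12\delta(\la))$.
\item If $\delta(\la)=0$ then $f(\la)\ge S(\la)-R(\la)$, where
  \[ S(\la)=\sum_{i<j}\sum_k w_{ijk}(\la)^+,\qquad
     R(\la)=\sum_{i<j}\bigl(|r_i-r_j|+|s_i-s_j|\bigr). \]
\end{enumerate}
\end{Lemma}
\begin{Proof}
  (i) The hypothesis says that $v(\phi_{ijk})\ge w_{ijk}^+$ for all
  $i,j,k$.

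  (ii) Since $\Delta(g\Phi)=(\det g)^{12}\Delta(\Phi)$, each
  $m\in\mathcal M$ satisfies $\sum m_{ijk}w_{ijk}=-12\delta(\la)$.

  (iii) We grade $\C[X_5]$ by giving $\phi_{ijk}$ degree $w_{ijk}$. In
  the matrix of Lemma~\ref{lem:det}, the entry in row $(i,j,k)$ and
  column $\nu$ is then homogeneous of degree $w_{ijk}-\gamma_\nu$. Here
  the $\gamma_\nu$ for the $40$ elementary matrices are the numbers
  $r_a-r_b$ and $s_a-s_b$ with $a\ne b$, and the other ten $\gamma_\nu$
  are zero. For the first $49$ columns this is immediate. For the last
  it follows from Theorem~\ref{thm:inv}(iii), applied to
  $g=[\Diag(z^{r_i}),\Diag(z^{-s_i})]$, which has $\det g=1$.

  If $m'$ is the exponent vector of a monomial in this entry then
  \[ \sum m'_{abc}w_{abc}^+\ \ge\ (w_{ijk}-\gamma_\nu)^+
     \ \ge\ w_{ijk}^+-\gamma_\nu^+. \]
  By Lemma~\ref{lem:det}, every monomial of $\Delta$ is a product of
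  monomials taken from $50$ entries, one in each row and one in each
  column. We add the corresponding inequalities and note that
  $\sum\gamma_\nu^+=R(\la)$.
\end{Proof}

The complex numbers were used only to obtain information about
$\mathcal M$. So Lemma~\ref{lem:f} places no restriction on the
characteristic of $K$ or of its residue field.

For a vector $t$ with $t_1\le\ldots\le t_5$, let $\alpha_0(t)$ be the
half-sum in the definition of $\alpha$ for the arrangement
$u=(t_1,t_2,t_3,t_4,t_5)$. Let $\beta_0(t)$ be the half-sum in the
definition of $\beta$ for $u=(t_1,t_2,t_4,t_5,t_3)$. The terms inside
the absolute value signs are respectively
\begin{gather*}
h_4-h_2,\ \ -(h_1+h_2+2h_3+h_4),\ \ h_1-h_4,\ \
h_1+2h_2+h_3+h_4,\ \ h_3-h_1,\\
2h_1+h_2,\ \ h_2+h_3-h_1,\ \ h_4-h_2-h_3,\ \ -(h_3+2h_4),\ \
h_3+h_4-h_1-h_2.
\end{gather*}
Each list sums to zero, so each half-sum equals the sum of the positive
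terms. It follows that $\alpha_0(t)$ and $\beta_0(t)$ are the right
hand sides of \eqref{alpha} and \eqref{beta}. In particular they are
unchanged on reversing the order of the gaps. Being sums of absolute
values of linear forms, they are subadditive and positively
homogeneous.

If $M$ has exponents $t$ we also write $\alpha_0(M)$ and $\beta_0(M)$.
Clearly $\alpha\le\alpha_0$ and $\beta\le\beta_0$. Equality is proved
in Section~\ref{sec:sharp}.

\section{Extreme weights are small}
\label{sec:ext}

In this section we divide the weights into cones on which $f$ is
concave, and find the generators of these cones.

A {\em cell} is a set of weights defined by
\[ 0=r_1\le r_2\le\ldots\le r_5,\qquad s_1\le s_2\le\ldots\le s_5, \]
together with a choice, for each $(i,j,k)$, of either $w_{ijk}\ge0$ or
$w_{ijk}\le0$. Equality holds in all these conditions only for
$\la=0$. So a cell is a polyhedral cone containing no line, and is
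generated by its extreme rays. We call a non-zero weight {\em extreme}
if it spans an extreme ray of some cell. An extreme weight $\la$ has
the following property.
\begin{itemize}
\item[$(*)$] If a weight with $r_1=0$ satisfies all those equations
  $r_i=r_j$, $s_k=s_l$ and $w_{ijk}=0$ that are satisfied by $\la$,
  then it is a multiple of $\la$.
\end{itemize}

Let $\iota$ be the involution given by $r_i\mapsto r_5-r_{6-i}$ and
$s_k\mapsto2r_5-s_{6-k}$. It reverses the gaps of $r$ and of $s$,
negates $\delta$, and negates and permutes the $w_{ijk}$. So it
permutes the cells and the extreme weights. By a {\em pair sum} we mean
one of the ten numbers $r_i+r_j$ with $i<j$. Vectors of small integers
are written as strings of digits.

\begin{Lemma}
\label{lem:ext}
Let $\la=(r,s)$ be an extreme weight. After multiplying by a positive
scalar, and applying $\iota$ if necessary, one of the following holds.
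\begin{enumerate}
\item $r=0$ and $s$ is a non-zero vector with entries in $\{0,1\}$.
\item Every entry of $s$ is a pair sum, and $\la$ is as described in
  one of the rows below.
\[ \begin{array}{c|c|c}
r&\text{pair sums}&\text{values that must occur in $s$}\\ \hline
00001&0000001111&\\
00011&0001111112&\\
01112&1112222333&2\\
00112&0111122233&2\\
01123&1122333445&2,3\\
01234&1233445567&3,4,5
\end{array} \]
\end{enumerate}
\end{Lemma}
\begin{Proof}
  If an entry of $s$ is not a pair sum then we may vary it, together
  with all entries equal to it, without disturbing the equations in
  $(*)$. When $r=0$ this shows that $s$ takes only one non-zero value,
  giving (i). When $r\ne0$ it shows that every entry of $s$ is a pair
  sum.

  Suppose $r\ne0$, and let $0=y_0<y_1<\ldots<y_p$ be its distinct
  entries. Consider the linear relations between the $y$'s saying that
  two pair sums are equal, where the common value occurs in $s$. Any
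  solution of these relations with $y_0=0$ extends to a weight as in
  $(*)$. So there must be $p-1$ independent relations. A non-trivial
  relation has the form $y_a+y_e=y_b+y_c$ with $a<b\le c<e$, and $b=c$
  is only allowed if $y_b$ is a repeated entry of $r$.

  If $p=1$ we obtain the first two rows. If $p=2$ then $y_0+y_2=2y_1$
  and $y_1$ is repeated. This gives the next two rows.

  If $p=3$ then exactly one entry is repeated. We need two relations,
  and only one candidate has $b<c$, so the repeated entry is $y_1$ or
  $y_2$. Using $\iota$ we may suppose it is $y_1$. The candidates are
  then
  \[ y_0+y_2=2y_1,\qquad y_0+y_3=2y_1,\qquad y_0+y_3=y_1+y_2. \]
  The second is incompatible with each of the others. The first and
  third give the fifth row.

  If $p=4$ then the candidates are $y_0+y_3=y_1+y_2$ and
  $y_1+y_4=y_2+y_3$, together with the three relations equating
  $y_0+y_4$ to $y_1+y_2$, $y_1+y_3$ or $y_2+y_3$. At most one of these
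  last three can hold. We need three relations, so the first two both
  hold, and this forces the third to be $y_0+y_4=y_1+y_3$. We obtain
  the last row.
\end{Proof}

From now on extreme weights are scaled as in Lemma~\ref{lem:ext}. In
particular they have integer entries. The arithmetic progression in the
last row also appears in \cite[Section~8]{FS}.

\begin{Lemma}
\label{lem:five}
If $(r,s)$ is an extreme weight then $\alpha_0(r)\le5$ and
$\beta_0(s)\le5$.
\end{Lemma}
\begin{Proof}
  The gaps of $r$ are at most $1$, so $\alpha_0(r)\le5$. Now let
  $h_1,\ldots,h_4$ be the gaps of $s$. Then $\beta_0(s)$ is the maximum
  of
  \[ 2h_1+h_2,\quad h_1+2h_2+h_3,\quad h_1+h_2+h_4,\quad
     2h_1-h_3+h_4, \]
  and the four forms obtained from these by reversing the gaps. If
  $s=13457$ then $\beta_0(s)=5$. In every other case
  Lemma~\ref{lem:ext} shows that the gaps are at most $2$, that at most
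  one of them equals $2$, and that if $h_i=2$ then all the gaps on one
  side of $h_i$ vanish. Each of the eight forms is then at most $5$.
\end{Proof}

\section{Bounding the exponents}
\label{sec:ineq}

In this section we prove the inequality in Theorem~\ref{thm2}. We first
check it for the extreme weights.

\begin{Lemma}
\label{lem:check}
If $\la=(r,s)$ is an extreme weight then
\begin{equation}
\label{key}
 f(\la)+5\delta(\la)\ge\max(\alpha_0(r),\beta_0(s)).
\end{equation}
\end{Lemma}
\begin{Proof}
  The number $\delta=\delta(\la)$ is an integer. By
  Lemma~\ref{lem:f}(ii) the left hand side is at least
  $\max(5\delta,-7\delta)$. So if $\delta\ne0$ we are done by
  Lemma~\ref{lem:five}.

  Suppose $\delta=0$. By Lemma~\ref{lem:f}(iii) it suffices to show
  that $S-R\ge\max(\alpha_0,\beta_0)$. Since
  $\sum w_{ijk}=-10\delta=0$, both sides are unchanged by $\iota$. Case
  (i) of Lemma~\ref{lem:ext} has $\delta\ne0$. In case (ii) the
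  condition $\sum s_k=2\sum r_i$ leaves the following $21$ weights.
\[ \begin{array}{cc|cc|c|cc}
r&s&S&R&S-R&\alpha_0(r)&\beta_0(s)\\ \hline
00001&00011&12&10&2&2&2\\ \hline
00011&00022&24&18&6&2&4\\
     &00112&18&16&2&2&2\\
     &01111&12&10&2&2&2\\ \hline
01112&11233&23&20&3&3&3\\
     &12223&19&16&3&3&3\\
     &22222&15&8&7&3&0\\ \hline
00112&00233&34&28&6&3&5\\
     &01223&27&24&3&3&3\\
     &02222&24&18&6&3&4\\
     &11123&23&20&3&3&3\\
     &11222&20&16&4&3&2\\ \hline
01123&12335&36&32&4&4&4\\
     &12344&34&30&4&4&4\\
     &22235&34&28&6&4&5\\
     &22334&29&24&5&4&2\\
     &23333&26&18&8&4&2\\ \hline
01234&13457&53&48&5&5&5\\
     &23456&45&40&5&5&4\\
     &33455&39&32&7&5&3\\
     &34445&37&28&9&5&3
\end{array} \]
  The inequality holds in every row.
\end{Proof}

\begin{Theorem}
\label{thm:ineq}
With the hypotheses of Theorem~\ref{thm2} we have
\[ \max(\alpha_0(A),\beta_0(B))\le\min(d,d')+\tfrac5{12}|d-d'|. \]
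\end{Theorem}
\begin{Proof}
  Inverting a matrix reverses its gaps. So we may exchange $\Phi$ and
  $\Phi'$ if necessary and assume $d\le d'$. We put $A$ and $B$ in
  Smith normal form, changing $\Phi$ and $\Phi'$ by elements of
  $\GL_5(\OK)\times\GL_5(\OK)$. Then $\Phi'=g_\la\Phi$ where
  $\la=(r,s)$ has $r$ and $s$ non-decreasing. Since
  $[\pi^{-1}I_5,\pi^2I_5]$ acts trivially we may suppose $r_1=0$. We
  have $\alpha_0(A)=\alpha_0(r)$, $\beta_0(B)=\beta_0(s)$ and
  $d'-d=12\delta(\la)$.

  Choose a cell containing $\la$, and write $\la=\sum z_\nu\la_\nu$
  where the $z_\nu$ are non-negative real numbers and the
  $\la_\nu=(r^\nu,s^\nu)$ are extreme weights in this cell. On the cell
  each $w_{ijk}^+$ is linear, so $f$ is a minimum of linear functions.
  Therefore $f(\la)\ge\sum z_\nu f(\la_\nu)$. By
  Lemmas~\ref{lem:f}(i) and~\ref{lem:check},
  \[ d+5\delta(\la)\ \ge\
     \sum z_\nu\bigl(f(\la_\nu)+5\delta(\la_\nu)\bigr)\ \ge\
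     \sum z_\nu\alpha_0(r^\nu)\ \ge\ \alpha_0(r). \]
  The same argument gives $d+5\delta(\la)\ge\beta_0(s)$.
\end{Proof}

\section{The bounds are attained}
\label{sec:sharp}

In this section we construct the examples needed to finish the proofs.
The first family is a deformation of the pentagon of lines defined by
$U(0,1)$.

\begin{Lemma}
\label{lem:pent}
Let $\la=(r,s)$ be an integer weight with $s_i=r_{i-2}+r_{i+2}$ for all
$i\in\Z/5\Z$. Put
\[ e_i=r_{i-1}+r_{i+1}-r_{i-2}-r_{i+2}=s_{i-1}-2s_i+s_{i+1}. \]
Then there is a model $\Phi$ such that $\Phi$ and $g_\la\Phi$ both
belong to $X_5(\OK)$, and both have discriminant of valuation
$\frac12\sum|e_i|$.
\end{Lemma}
\begin{Proof}
  For $q=(q_1,\ldots,q_5)$ let $\Phi_q$ be the model with entries
  $\Phi_{i+1,i-1}=q_ix_i$ and $\Phi_{i+2,i-2}=x_i$. The transformation
  $[\Diag(z^{-r_i}),\Diag(z^{s_i})]$ has determinant $1$ and replaces
  $q_i$ by $z^{-e_i}q_i$. As $r$ varies, the vectors $e$ span the
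  hyperplane $\sum e_i=0$, because
  $\zeta+\zeta^{-1}\ne\zeta^2+\zeta^{-2}$ for $\zeta$ a primitive fifth
  root of unity. So $\Delta(\Phi_q)\in\Z[q_1,\ldots,q_5]$ is a
  polynomial in $Q=\prod q_i$. Setting all the $q_i$ equal and using
  Theorem~\ref{thm:inv}(ii) gives
  \[ \Delta(\Phi_q)=Q(Q^2-11Q-1)^5. \]
  If $e\ne0$ we take $q_i=\pi^{e_i^+}$. Then $\Phi_q$ and $g_\la\Phi_q$
  are integral, and their common discriminant has valuation
  $v(Q)=\frac12\sum|e_i|>0$. If $e=0$ then $g_\la$ fixes every
  $\Phi_q$, and either $q=(1,1,1,1,1)$ or $q=(2,1,1,1,1)$ gives a unit
  discriminant.
\end{Proof}

\begin{ProofOf}{Theorem~\ref{thm1}}
  The bound in Theorem~\ref{thm:ineq} is at most $\max(d,d')$. Since
  $\alpha\le\alpha_0$ and $\beta\le\beta_0$, the conditions in (i) and
  (ii) are necessary.

  For the converse in (i), let $-r$ be an arrangement of the exponents
  of $M$ that attains the minimum defining $\alpha(M)$, and put
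  $s_i=r_{i-2}+r_{i+2}$. For the converse in (ii), let $s$ be an
  arrangement attaining the minimum defining $\beta(M)$. Replacing $M$
  by $\pi M$ if necessary, we may assume $\sum s_k$ is even. The
  integers $r_i=\frac12\sum s_k-s_{i-1}-s_{i+1}$ then satisfy
  $s_i=r_{i-2}+r_{i+2}$.

  In each case Lemma~\ref{lem:pent} gives integral models
  $\Phi'=g_\la\Phi$ whose discriminants have valuation $\alpha(M)$,
  respectively $\beta(M)$. Acting on $\Phi$ and $\Phi'$ by suitable
  elements of $\GL_5(\OK)\times\GL_5(\OK)$ replaces the relevant
  diagonal matrix by $M$.
\end{ProofOf}

Applying Theorem~\ref{thm:ineq} to the models just constructed gives
$\alpha_0(M)\le\alpha(M)$ and $\beta_0(M)\le\beta(M)$. Hence
$\alpha=\alpha_0$ and $\beta=\beta_0$. This proves \eqref{alpha} and
\eqref{beta}.

\medskip

\begin{ProofOf}{Theorem~\ref{thm2}}
  The inequality is Theorem~\ref{thm:ineq}. For the examples we may
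  assume $d\le d'$. Since $d\ne1$ we can write $d=2i+3j$ and
  $d'=d+12k$ with $i,j,k$ non-negative integers. Let $c=\pm\pi^d$, with
  the sign chosen so that $1+432c$ is a unit, and put
  \[ \Psi=\begin{pmatrix}
     0&x_1-cx_5&x_1&x_2&x_3\\
      &0&x_2&x_3&x_4\\
      & &0&-x_4&0\\
      &-& &0&x_5\\
      & & & &0\end{pmatrix}. \]
  Apart from the order of the variables, this is the Weierstrass model
  \cite[Section~6]{g1inv} of the curve $y^2+xy=x^3+c$, embedded by
  $(xy:x^2:y:x:1)$. It has the same discriminant $-c(1+432c)$ as this
  equation. Consider the weights
  \[ \la_2=(00011,00112),\quad\la_3=(01122,12234),\quad
     \la_5=(01234,23457). \]
  They have $\delta=0,0,1$. On the coefficient $-c$ the form $w_{125}$
  takes the values $-2,-3,-6$. On the other nine non-zero coefficients
  of $\Psi$ the forms $w$ all vanish, except that
  $w_{142}(\la_2)=1$, $w_{243}(\la_3)=1$ and $w_{121}(\la_5)=-1$. So
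  \[ \Phi=g_{i\la_2+j\la_3}^{-1}\Psi\qquad\text{and}\qquad
     \Phi'=g_{k\la_5}\Psi \]
  are integral, with discriminants of valuations $d$ and $d'$. They are
  related by the weight $(r,s)=i\la_2+j\la_3+k\la_5$, for which
  \begin{align*}
  \alpha_0(r)&\ge r_4+r_5-r_1-r_3=2i+3j+5k,\\
  \beta_0(s)&\ge2s_5-s_3-s_4=2i+3j+5k.
  \end{align*}
  The right hand sides equal $d+\frac5{12}(d'-d)$, as required.
\end{ProofOf}

\begin{ProofOf}{Theorem~\ref{thm:glob}}
  We work at a prime $p$. A matrix with coprime integer entries has
  $t_1=0$, so its determinant has valuation $4h_1+3h_2+2h_3+h_4$. This
  can be written in either of the forms
  \begin{gather*}
  (2h_1+2h_2+h_3)+(2h_1+h_2+h_3+h_4),\\
  (2h_1+h_2)+(h_1+2h_2+h_3)+(h_1+h_3+h_4).
  \end{gather*}
  By \eqref{alpha} and \eqref{beta} we get
  $v_p(\det A_0)\le2\alpha(A)$ and $v_p(\det B_0)\le3\beta(B)$. By
  Theorem~\ref{thm2} both $\alpha(A)$ and $\beta(B)$ are at most
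  $\frac12v_p(\Delta\Delta')$.
\end{ProofOf}

If $M$ has exponents $t$ then we put $\sigma(M)=t_5-t_1$. When $M$ is
scaled to be integral and non-zero mod $\pi$, the denominator of
$M^{-1}$ is $\pi^{\sigma(M)}$.

\begin{Corollary}
\label{cor:spread}
In the relations considered in Theorem~\ref{thm1}, an integer
$\sigma\ge0$ occurs as $\sigma(A)$ if and only if $5\sigma\le4N$. It
occurs as $\sigma(B)$ if and only if
$\lceil\sigma/2\rceil+\lceil\sigma/3\rceil\le N$.
\end{Corollary}
\begin{Proof}
  We must minimise $\alpha$ and $\beta$ subject to $\sum h_i=\sigma$.
  By \eqref{alpha} we have
  $\alpha\ge\sigma+\max h_i\ge\lceil5\sigma/4\rceil$. Equality holds
  when the vector of gaps is a multiple of $1111$ plus one of $0000$,
  $1000$, $1001$, $1011$.

  Suppose $\sigma\ge1$. In any cyclic arrangement $u$ we pass from the
  least entry to the greatest in $j$ steps, and back again in $5-j$
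  steps, for some $1\le j\le4$. The half-sum defining $\beta$ is at
  least the difference between the largest and smallest of the numbers
  $u_{i+1}-u_i$. It is therefore at least
  \[ \lceil\sigma/j\rceil+\lceil\sigma/(5-j)\rceil\ \ge\
     \lceil\sigma/2\rceil+\lceil\sigma/3\rceil. \]
  By \eqref{beta} equality holds when the vector of gaps is a multiple
  of $2112$ plus one of $0000$, $0001$, $0101$, $1101$, $1111$, $1112$.
\end{Proof}

\begin{Remark}
  Theorem~\ref{thm1} describes $A$ and $B$ separately. When the residue
  field has characteristic $0$, a general choice of coefficients gives
  equality in Lemma~\ref{lem:f}(i), so deciding which pairs $(A,B)$
  occur together amounts to computing $f$. We do not have a closed
  formula for $f$.
\end{Remark}

\section{Ternary cubics and quadric intersections}
\label{sec:34}

In this section $n=3$ or $4$, and a model is a ternary cubic or a pair
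of quadrics in four variables. The transformations are the pairs
$g=[A,B]$ in $\GL_{n-2}\times\GL_n$, with $\det g=\det A\det B$. The
discriminant is again scaled as in \cite{g1inv}. We define $\beta(M)$
for $M\in\GL_n(K)$ as before, with subscripts read mod $n$.

\begin{Theorem}
\label{thm:34}
Theorem~\ref{thm1}(ii), and the upper bound for $\beta(B)$ in
Theorem~\ref{thm2}, also hold for models of degrees $3$ and $4$.
\end{Theorem}
\begin{Proof}
  The analogue of Theorem~\ref{thm:inv} is proved in \cite{hess}. The
  Hesse models are
  \[ a(x_1^3+x_2^3+x_3^3)+bx_1x_2x_3,\qquad
     \bigl(a(x_1^2+x_3^2)-bx_2x_4,\ a(x_2^2+x_4^2)-bx_1x_3\bigr). \]
  They have discriminant $D^n$ where $D=-a(27a^3+b^3)$, respectively
  $ab(16a^4-b^4)$, and the Hessian has degree $3$, respectively $5$.
  The proofs of Lemmas~\ref{lem:det} and~\ref{lem:f} carry over, with
  determinants of sizes $10$ and $20$. A weight is now a pair
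  $(r,s)\in\R^{n-2}\times\R^n$, we have $\delta=\sum s_k-\sum r_i$, and
  the forms $w$ are $r_1-s_i-s_j-s_k$ for $i\le j\le k$, respectively
  $r_i-s_j-s_k$ for $j\le k$.

  We normalise the cells by $s_1=0$, and define $\beta_0$ using the
  arrangement $(s_1,s_2,s_3)$, respectively $(s_1,s_2,s_4,s_3)$. Then
  \[ \beta_0=\begin{cases}
     \max(2h_1+h_2,\,h_1+2h_2)&\text{if }n=3,\\
     \max(h_1,h_2+h_3)+\max(h_3,h_1+h_2)&\text{if }n=4.
     \end{cases} \]
  As in Section~\ref{sec:ineq}, the upper bound follows once we check
  that $f+5\delta\ge\beta_0(s)$ for the extreme weights. If $s=0$ this
  holds by Lemma~\ref{lem:f}(ii). Otherwise we argue as in
  Lemma~\ref{lem:ext}, with the roles of $r$ and $s$ exchanged. Each
  $r_i$ is a sum of three, respectively two, entries of $s$, with
  repeats allowed. The coincidences between such sums, at values
  occurring in $r$, determine $s$ up to scaling.

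  If $n=3$ this leaves $s=001$, $011$, $012$, $013$, $023$. In each
  case $\delta\in\Z$ and $\beta_0\le5$, so we may assume $\delta=0$.
  The ten forms $w$ are then $0$, the six differences $s_i-s_j$, and
  the three numbers $s_{i-1}-2s_i+s_{i+1}$. Hence $S-R=\beta_0(s)$.

  If $n=4$ then, up to the involution reversing the gaps, the
  possibilities are as follows: $s=0001$ or $0011$; $s=0012$ or $0112$,
  with $2$ occurring in $r$; $s=0123$, with $r=23$, $24$ or $34$; and
  $s=0124$, with $r=24$. Again $\delta\in\Z$ and $\beta_0\le5$. The
  weights with $\delta=0$ are dealt with in the following table.
  \[ \begin{array}{c|cccccc}
  r&01&02&11&12&22&24\\
  s&0001&0011&0011&0012&0112&0123\\ \hline
  S&6&10&6&11&8&16\\
  R&4&6&4&8&6&12\\
  \beta_0(s)&2&2&2&3&2&4
  \end{array} \]

  For the converse we use the models
  \[ x_1x_2x_3+\sum q_ix_i^3,\qquad
     (q_1x_1^2+q_3x_3^2-x_2x_4,\ q_2x_2^2+q_4x_4^2-x_1x_3). \]
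  Given $s\in\Z^n$ we take $r=s_1+s_2+s_3$, respectively
  $r=(s_2+s_4,s_1+s_3)$. Then $g_\la$ has determinant $1$ and
  multiplies $q_i$ by $\pi^{-e_i}$, where $e_i=s_{i-1}-2s_i+s_{i+1}$.
  As in Lemma~\ref{lem:pent} the discriminants are $-Q(1+27Q)^3$ and
  $Q(1-16Q)^4$, where $Q=\prod q_i$. If $e\ne0$ we take
  $q_i=\pi^{e_i^+}$. If $e=0$ then $s$ is constant, and we take the
  Weierstrass model of an elliptic curve with good reduction.
\end{Proof}

\end{document}
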